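\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Threshold for Lossless Splitting of Channel-Guided Solitons in the Two-dimensional Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the least kinetic energy with which a soliton of the two-dimensional nonlinear Schr\"odinger equation can be split without loss at a static junction. For arbitrary symmetric incoming and outgoing channels, and any norm below collapse, the threshold is the difference of the exact ground-state energies. Above it we construct junctions and solutions that enter as one soliton and leave as the split state, both up to an arbitrarily small error in the energy norm. Sufficiently fast solitons can be split into any number of solitons with prescribed norms. The proofs use no trial function, thin-channel limit or nondegeneracy assumption.
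\end{abstract}
\maketitle

The focusing nonlinear Schr\"odinger equation with a potential describes light in Kerr waveguides and matter waves in attractive condensates. In two dimensions a guiding channel stabilizes its solitons, and a branching channel can act as a beam splitter. Sakaguchi and Kageyama simulated such a splitter, estimated its critical wave number with a Gaussian ansatz, and used the ansatz to reduce the reflection.\cite{SK} They later studied merging channels.\cite{KS} Most other work concerns one-dimensional models. Energy conservation forbids the splitting of slow solitons at a barrier,\cite{energy} and their reflection has been proved on graphs.\cite{CN} Fast solitons are split by point defects and graph vertices, with reflection and radiation.\cite{fast} A vertex is transparent if the nonlinear coefficients of its arms obey a sum rule, and this has been reproduced numerically in thin strips with Neumann walls.\cite{sum} To our knowledge, it has not been shown that the energy bound can be attained in two dimensions.

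In this paper we show that it can. Our junction first widens the soliton until its speed is large compared with its internal velocities. The soliton then passes a sequence of static elements, which it sees as time-dependent controls, and is finally compressed again. The middle part draws on short pulses and lens transformations from bilinear control theory,\cite{control} and on ensemble control.\cite{LK} The controllability theorems of ref.~\cite{control} use potentials that depend on time and on all coordinates. Our controls must commute with translations along the channel, so the longitudinal profile has to be shaped by the nonlinearity.

We consider
\begin{equation}
i\phi_t=-\tfrac12\nabla^2\phi-|\phi|^2\phi+U(x,y)\phi \label{nls}
\end{equation}
with $U$ real and bounded. The conserved norm and energy are
\[
N=\|\phi\|^2=\int|\phi|^2,\qquad H_U(\phi)=\int\left(\tfrac12|\nabla\phi|^2-\tfrac12|\phi|^4+U|\phi|^2\right).
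\]
We fix $N<N_c\approx5.85$, where $N_c$ is the constant in the sharp inequality\cite{W}
\begin{equation}
\int|\psi|^4\le N_c^{-1}\|\psi\|^2\|\nabla\psi\|^2. \label{gn}
\end{equation}
Solutions are then global in $H^1$ and in $H^2$.\cite{Caz} Below, ``even'' means even in $x$.

A \emph{channel} is a bounded, even, nonzero function $V(x)\le0$ of compact support. It may consist of several wells. Let $e=e(V)$ be the infimum of $H_V/N$ over even functions of norm $N$. The minimizers $Q$ are the \emph{solitons} of $V$. For two separated wells, $Q$ is the split state, with half of the norm on each side. Multiplying a function by a constant larger than one lowers its energy per unit norm, so
\begin{equation}
H_V(\psi)\ge e\|\psi\|^2\qquad(\psi\ \text{even},\ \|\psi\|^2\le N). \label{low}
\end{equation}
The transverse ground state times a broad profile in $y$ shows that $e<\inf{\rm spec}(-\frac12\partial_x^2+V)<0$. This excludes vanishing and escape to large $|x|$ for minimizing sequences, and the amplitude scaling excludes dichotomy. By concentration compactness,\cite{Lions} minimizing sequences are therefore precompact in $H^1$ up to translations in $y$.

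A \emph{junction} is a bounded potential equal to $V_-(x)$ in an incoming lead $y<y_-$ and to $V_+(x)$ in an outgoing lead $y>y_+$. We call it \emph{$\delta$-lossless} at wave number $k$ if there are a solution of norm $N$ and times $t_-<t_+$ such that
\[
\|\phi(t_\pm)-e^{ik_\pm y}Q_\pm(x,y-\xi_\pm)\|_{H^1}<\delta,\qquad k_-=k,\quad k_+>0 .
\]
Here $Q_\pm$ are solitons of $V_\pm$, each placed so that its $H^1$ norm outside its own lead is less than $\delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $V_\pm$ be any channels, $e_\pm=e(V_\pm)$, and}
\begin{equation}
k_c^2/2=\max(e_+-e_-,0).
\end{equation}
\emph{(a) If $k<k_c$, then for every $C$ there is $\delta>0$ such that no junction with $|U|\le C$ is $\delta$-lossless.}

\noindent\emph{(b) If $k>k_c$, there is $C$ such that for every $\delta>0$ some even junction with $|U|\le C$ is $\delta$-lossless, with $k_+^2=k^2+2(e_--e_+)$.}

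\medskip\noindent\textbf{Theorem 2.} \emph{Let $V_-$ be a smooth channel with soliton $Q$, and let $V_+(x)$ be smooth and compactly supported. Let $\Psi\in H^1$, not necessarily even, have norm $N$ and zero $y$-momentum. For every $\delta>0$ and all sufficiently large $k$, there is a junction with the following property. The solution that starts in the incoming lead as the exact soliton $e^{iky}Q$ later satisfies $\|e^{-iky+i\theta}\phi-\Psi(x,y-\xi)\|_{H^1}<\delta$, with a constant $\theta$ and with $\xi$ far inside the outgoing lead.}

\medskip
Theorem 1 covers the square wells and the norm $N=5$ of ref.~\cite{SK}, both for tapering and for branching. In Theorem 2, $\Psi$ can be a sum of well-separated solitons with any norms that add up to $N$. Part (a) is the familiar energy argument. The conserved energy equals $N(k^2/2+e_-)+O(\delta)$ at $t_-$ and is at least $Ne_+-O(\delta)$ at $t_+$, which is impossible for $k<k_c$ and small $\delta$. The rest of the paper proves part (b) and Theorem 2.

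We first study a tapered channel. We need an estimate that is uniform in the compression ratio, and we obtain it from a localized pseudo-conformal law.\cite{pc}

Fix a channel $V$ and a speed $k>0$. For small $\eta>0$, choose a smooth channel $V^\flat$, with essentially the same depth and support, such that $\|V-V^\flat\|_{L^1}\le\eta^2$. Put $W=V-e+\eta$ and $W^\flat=V^\flat-e+\eta$. For small $\sigma,\gamma,\varepsilon$, put
\[
\alpha=\gamma\varepsilon,\qquad Y_0=1/(\alpha\varepsilon),\qquad Y_1=1/\alpha .
\]
The width $\ell(y)$ of the taper is $1/\varepsilon$ for $y\le-Y_0$, is $\alpha|y|$ for $-Y_0\le y\le-e^{\sigma}Y_1$, and is $1$ in the lead $y\ge-e^{-\sigma}Y_1$. (In $e^{\pm\sigma}$, $e$ is of course the exponential.) The last corner is rounded smoothly on the scale $\sigma Y_1$, so that $\beta=1-y\ell'/\ell$ lies in $[0,1]$. The taper potential is
\[
T(x,y)=\ell^{-2}W_y(x/\ell),
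\]
where $W_y$ is a convex combination passing smoothly from $W^\flat$ at $y\le-Y_0/2$ to $W$ at $y\ge-Y_0/3$. We assume that $U$ is even, $|U|\le C_1$, and $U=T$ for $y>-AY_0$. The constant $A\ge16$ is chosen so that $A^2k^2\ge64\sup|U-T|$. It depends only on $C_1$, $V$, $N$ and $k$.

Let $\mathbf r=(x,y)$ and $r=|\mathbf r|$. Take a smooth nonincreasing cutoff $\chi(r)$ on the scale $AY_0$, equal to $1$ for $r\le AY_0/2$ and to $0$ for $r\ge AY_0$. Define $a(r)$ by $a'=r\chi$ and $a(0)=0$. Then $b=2a-|\nabla a|^2$ is nonnegative, and $b\ge A^2Y_0^2/4$ for $r\ge AY_0$. The soliton will follow $y=kt$, with $t<0$, from $kt_0=-(1+\sqrt\varepsilon)Y_0$ to $kt_1=-e^{-2\sigma}Y_1$. We set
\[
\psi=e^{-ia/t}\phi,\qquad \tilde{\mathbf r}=\sqrt{2a}\,\frac{\mathbf r}{r},\qquad q=\Big|\frac{\tilde{\mathbf r}}{kt}-(0,1)\Big|,\qquad Z=\int q^2|\phi|^2 .
\]
Thus $q$ measures the relative distance from the expected position.

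\medskip\noindent\textbf{Lemma 1.} \emph{Given $\delta>0$, there are $\sigma,d>0$ such that the following holds for $\eta\le d$, $\gamma\le1$ and all sufficiently small $\varepsilon$. Suppose an even $H^2$ solution of norm $N$ satisfies, at $t=t_0$,}
\begin{equation}
H_U(\psi)+\frac1{2t^2}\int b|\phi|^2\le d\varepsilon^2,\qquad Z\le d\varepsilon^2. \label{hyp}
\end{equation}
\emph{Then $\phi(t_1)$ is within $\delta$ in $H^1$ of a moving soliton $e^{iky}Q(x,y-\xi)$, whose $H^1$ norm outside the lead is less than $\delta$.}

\medskip\noindent\emph{Proof.} Constants in $\lesssim$ depend only on $V,N,k,C_1$, and $o(1)$ refers to $\varepsilon\to0$ with the other parameters fixed.

(i) \emph{Positivity.} We claim that $H_T(f)\ge0$ for even $f$ of norm at most $N$. Put $M=\int\ell^{-2}|f|^2$. Take a partition $\sum\theta_n(y)^2=1$ into cells of length $D\ell(y)$, overlapping on a fraction $D^{-1/2}$. Replacing $H_T(f)$ by $\sum H_T(\theta_nf)$ costs $O(M/D)$ in the kinetic term. After averaging over the positions of the cells, it costs $O(D^{-1/2}\|\nabla f\|^2)$ in the quartic term.

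In each cell, replace $T$ by $\ell_n^{-2}W(x/\ell_n)$ with constant $\ell_n$. Since $\ell'=O(\alpha)$ and
\begin{equation}
\int|g||f|^2\le\sup_y\|g(\cdot,y)\|_{L^1}\,\|f\|\,\|f_x\|, \label{trace}
\end{equation}
this costs $(O(\eta^2)+o(1))(M+\|\nabla f\|^2)$. By eq.~(\ref{low}) and scaling, the new energies add up to at least $(\eta-o(1))M$. With $D=\eta^{-4}$ we get
\[
H_T(f)\ge\eta M-C\eta^2(M+\|\nabla f\|^2).
\]
Equation (\ref{gn}) gives $\|\nabla f\|^2\lesssim H_T(f)+CM$, and the claim follows for small $\eta$. Likewise $H_{W^\flat}(f)\ge0$.

For real even $\theta$, the energy of $e^{ic\theta}f$ is a nonnegative quadratic polynomial in $c$. Its discriminant gives Banica's inequality\cite{Ban}
\begin{equation}
\Big|\int\nabla\theta\cdot{\rm Im}(\bar f\nabla f)\Big|\le\sqrt{2H(f)}\,\|f\nabla\theta\|,\qquad H=H_T\ \text{or}\ H_{W^\flat}. \label{ban}
\end{equation}

(ii) \emph{Bounds.} Let $\lambda=1/(\alpha k|t|)$ and $s=\ln\lambda$, so that $s$ runs from about $\ln\varepsilon$ to $2\sigma$. Define
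\[
F=\lambda^{-2}\Big[H_T(\psi)+\frac1{4t^2}\int b|\phi|^2\Big]\ge0 .
\]
Direct differentiation gives $|(\partial_t+t^{-1}\nabla a\cdot\nabla)q|\le\sqrt b/(kt^2)$ and $|\nabla q|\le1/(k|t|)$. The continuity equation and eq.~(\ref{ban}) with $\theta=q^2$ then yield
\begin{equation}
|d\sqrt Z/ds|\lesssim\lambda\sqrt F. \label{dz}
\end{equation}

We work on an interval on which $F\le1$; this bound will be improved below. Then $Z\lesssim\lambda^2$. Since $\ell^{-1}\lesssim\lambda$ where $q\le1/2$, eq.~(\ref{gn}) gives $\|\nabla\psi\|\lesssim\lambda$. On the exit region $\mathcal A=\{y\ge-e^\sigma Y_1\}$ we have $q\ge1-e^\sigma\lambda$. Also $|\nabla\phi|\le|\nabla\psi|+k(1+q)|\phi|$ everywhere. Treating $\lambda\le1/4$ and $\lambda\ge1/4$ separately, we find
\begin{equation}
\|\phi\|_{H^1(\mathcal A)}\lesssim\lambda. \label{exit}
\end{equation}

(iii) \emph{The functional.} Since $e$ lies below the linear spectrum, there is $R$ with ${\rm supp}\,V\subset(-R,R)$ such that
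\begin{equation}
\int_{-R}^R(|f'|^2+2W|f|^2)\,dx\ge0\qquad\text{for all }f\in H^1(-R,R). \label{neu}
\end{equation}
Choose a smooth, odd, bounded, nondecreasing $\zeta_0$ with bounded derivatives, such that $\zeta_0(x)=x$ on $[-R,R]$ and $|\zeta_0'''|\le8|e|$. Put $\zeta=\chi\beta\ell\,\zeta_0(x/\ell)$ on $\mathcal A$, and $\zeta=0$ elsewhere. With $X=\nabla a-(\zeta,0)$ and $\mathbf j={\rm Im}(\bar\phi\nabla\phi)$, define
\[
G=(\alpha k)^2\Big[\int(a|\phi|^2-tX\cdot\mathbf j)+t^2H_U(\phi)\Big].
\]
The bracket equals $t^2H_U(\psi)+\frac12\int b|\phi|^2+t\int\zeta j_x$. The choice of $A$ gives $t^2|U-T|\le b/4$, and the last term contributes $O(\alpha)$ to $G$ by eq.~(\ref{exit}). Hence $G\ge F-o(1)$ and $G(t_0)\le d+o(1)$.

The virial identity gives
\[
\frac{dG}{ds}=\frac{\alpha k}{\lambda}\int\zeta j_x-\frac{\mathcal D}{\lambda^2},
\]
where
\[
\mathcal D=\int\Big[{\rm Re}\,(\delta_{il}-\partial_iX_l)\,\partial_i\bar\phi\,\partial_l\phi-(1-\tfrac12{\rm div}X)|\phi|^4+(2U+X\cdot\nabla U+\tfrac14\nabla^2{\rm div}X)|\phi|^2\Big].
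\]
For $y>-Y_0$, the field $X$ is tangent to the curves $x/\ell={\rm const}$ in the core $|x|<R\ell$. So no derivative of $V$ occurs, and in this half-plane
\[
2U+X\cdot\nabla U=2\nu U+\chi\ell^{-2}y\,(\partial_yW_y)(x/\ell),\qquad \nu=1-\chi+\chi\beta\ge0 .
\]

The Hessian of $a$ is at most $\chi$ times the identity. Up to derivatives of $\chi,\beta,\ell$ in $\zeta$, which are $O(\alpha)$ for fixed $\sigma$, the quadratic terms of $\mathcal D$ in $y>-Y_0$ are therefore bounded below by
\[
\int\Big[(1-\chi+\chi\beta\zeta_0')|\phi_x|^2+(2\nu U-\tfrac14\chi\beta\ell^{-2}\zeta_0''')|\phi|^2\Big],
\]
apart from the terms containing $\nabla^4a$ and $\partial_yW_y$. Outside the core the integrand is nonnegative, because $U\ge|e|\ell^{-2}$ there. In the conical part of the core it vanishes. In the core inside $\mathcal A$ it equals $\nu(|\phi_x|^2+2U|\phi|^2)$, and $\nu$ varies by $O(\alpha)$ across the core, so eq.~(\ref{neu}) applies. For $y<-Y_0$ the kinetic term is nonnegative.

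The remaining contributions to $dG/ds$ have the following upper bounds.
\begin{enumerate}
\item The term $\int\zeta j_x$, the $O(\alpha)$ errors on $\mathcal A$, and $\nabla^4a=O(Y_0^{-2})$ give $O(\alpha)$, by eq.~(\ref{exit}). The integral over $s$ is $O(\alpha|\ln\varepsilon|)=o(1)$.
\item The term $\partial_yW_y$ gives $\lesssim\eta^2\varepsilon/\lambda$, by eq.~(\ref{trace}). The integral is $\lesssim\eta^2$.
\item On $-AY_0<y<-Y_0$ we have $|2U+X\cdot\nabla U|\le C(V^\flat)\varepsilon^2$. For $s>\ln\varepsilon$ we also have $q\ge\mu:=\min(1,s-\ln\varepsilon)$ there. The contribution is $O(\min(1,\varepsilon^2/\mu^2))$, and it is $O(1)$ on the short interval $s<\ln\varepsilon$. The integral is $o(1)$.
\item On $y<-AY_0$ we have $X=0$, and the norm there is $\lesssim Y_0^{-2}\int b|\phi|^2\lesssim\varepsilon^2F$. The contribution is $\lesssim(\varepsilon/\lambda)^2F$.
\item The quartic term is supported in $\mathcal A\cup\{\chi<1\}$. It always contributes $\lesssim1$. For $s\le-2\sigma$ we have $q\ge\sigma/2$ on its support. Applying eq.~(\ref{gn}) to $\psi$ times a cutoff in $q/\sigma$ then gives $\lesssim Z/\sigma^2$.
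\end{enumerate}

(iv) \emph{Conclusion.} Let $F^*$ be the running maximum of $F$. By eq.~(\ref{dz}), $Z\lesssim(d+F^*)\lambda^2$. The integrals of $\lambda^2$ and $(\varepsilon/\lambda)^2$ over $s$ are bounded independently of $\varepsilon$. Gronwall's inequality gives
\[
F^*\le\exp(C/\sigma^2)\,(d+\eta^2+o(1))\qquad\text{for }s\le-2\sigma .
\]
Choose $d$ so that $F$ and $Z$ are $\lesssim\sigma^4$ up to $s=-2\sigma$. On the last interval $|s|\le2\sigma$ we then obtain $F\lesssim\sigma$ and, by eq.~(\ref{dz}), $Z\lesssim\sigma^3$. For small $\sigma$ this justifies the assumption $F\le1$.

At $t_1$, all but $O(\sigma)$ of the norm lies in $\{q<\sigma/4\}$. This set is inside the lead, at a distance of order $\sigma Y_1$ from its end. Moreover $|\nabla a/t-(0,k)|\le\sqrt b/|t|+kq$. Consequently $H_V(e^{-iky}\phi)\le eN+C\sqrt\sigma$. The compactness of minimizing sequences completes the proof. $\square$

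\medskip
We now turn to the branching part of the junction, which is traversed at a high speed $K$. We describe it by a \emph{program}, a finite sequence of the following operations on a profile $\psi$.

A \emph{flight} evolves $\psi$ by eq.~(\ref{nls}) for a finite time, with $U$ replaced by $P(x,t)=c(t)x^2+v(x,t)$. Here $c$ and $v$ are bounded with all their derivatives, and $P$ vanishes near the times of the gates defined next. Flights conserve the $y$-momentum. For $N<N_c$ they are global, by eq.~(\ref{gn}), and preserve the Schwartz space $\mathcal S$.\cite{Caz,Car}

A \emph{gate} is given by $S=y+g(x,y)$, where $g$ has bounded derivatives, vanishes outside a bounded $y$-interval, and satisfies $|\nabla g|\le1/2$. It transports $\psi$ across this interval by the flow of $\nabla S$, with the Jacobian factor that preserves the norm. Relative to uniform motion, the points undergo a map $(x,y)\mapsto(f(x),y-\tau(x))$. Consecutive gates count as one gate.

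We also allow one \emph{speed gate} $S(y)$, whose slope passes monotonically from $1$ to $\kappa>0$. Up to a translation it maps $\psi$ to $\kappa^{-1/2}\psi(x,y/\kappa)$.

To a program we associate a static potential $U_K$. It equals $P(x,y/K)$ along the flights. For a gate at time $t_j$ it contains $K^2(1-|\nabla S|^2)/2$, placed at $y=Kt_j$. Beyond the speed gate the speed is $\kappa K$, and the constant $K^2(1-\kappa^2)/2$ remains in $U_K$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix a program and an input $\psi_0\in\mathcal S$ of norm $N$. Suppose $|U|\le CK^2$, and $U=U_K$ within distance $K^{1/4}$ of the path of the packet. Then the solution with data $e^{iKy}\psi_0$ ends, up to a constant phase and a translation, as $e^{i\kappa Ky}\psi_K+w$. Here $\psi_K$ tends in $\mathcal S$ to the output of the program, $\|w\|=O(K^{-4})$, and $\|\nabla w\|=O(K^{-1})$. The estimates are uniform for bounded durations of the last flight.}

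\medskip\noindent\emph{Proof.} We construct an approximate solution $u$. During a flight, a Galilean transformation turns the potential into $P(x,t+y/K)$. We expand the solution in powers of $1/K$. The leading term is the flight itself, and the higher terms solve linearized equations with sources in $\mathcal S$.

In the window $|t-t_j|\le K^{-1/2}$ around a gate, put $u=e^{iKS-iK^2t/2}\Phi$ and $t'=K(t-t_j)$. The equation becomes
\[
\Phi_{t'}+\nabla S\cdot\nabla\Phi+\tfrac12(\nabla^2S)\Phi=\frac iK\left(\tfrac12\nabla^2\Phi+|\Phi|^2\Phi\right).
\]
Each trajectory of $\nabla S$ crosses the gate once, so the flow and its inverse have derivatives bounded uniformly in $t'$. Since $|t'|\le K^{1/2}$, the $n$th term of the expansion in the right-hand side is $O(K^{-n/2})$ in every Schwartz seminorm centered on the packet. The leading term is the gate map.

Each expansion starts from the final value of the preceding one. Changes of the potential farther than $K^{1/4}$ from the packet act only on Schwartz tails. Taking enough terms, we obtain a bounded $u$ with residual $O(K^{-4})$ in $L^2$ and with $\|u_t\|=O(K^2)$.

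The error $w=\phi-u$ vanishes initially. Using $\int|w|^3\le C\|w\|^2\|\nabla w\|$, we get
\[
\frac{d}{dt}\|w\|\le C(1+\|\nabla w\|)\|w\|+CK^{-4}.
\]
The energy of $u$ changes by $O(K^{-2})$, and that of $\phi$ is constant. Expanding $H_U(u+w)$ therefore gives $\|\nabla w\|^2\le C(K^2\|w\|+K^{-2})$ while $\|w\|$ is small. A continuity argument yields the stated bounds. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\psi_0,\psi_1\in\mathcal S$ have norm $N$ and zero $y$-momentum. Programs without a speed gate take $\psi_0$ arbitrarily close in $H^2$ to $\psi_1$, up to a $y$-translation and a constant phase. If $\psi_0$ and $\psi_1$ are even, the programs can be chosen even.}

\medskip\noindent\emph{Proof.} Let $\mathcal R\subset\mathcal S$ consist of the outputs of such programs, with all their $y$-translates and constant phases. Let $\overline{\mathcal R}$ be its closure in $H^2$. Call a continuous map on $H^2$ \emph{admissible} if it preserves $\overline{\mathcal R}$. This property is stable under composition and pointwise limits. A hat denotes the unitary Fourier transform in $y$, with variable $p$. The \emph{spectrum} of $\psi$ is $\rho(p)=\int|\hat\psi(x,p)|^2dx$. In the even case, all states and multipliers below are taken even.

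(i) \emph{Phases and transverse dispersion.} Let $\theta(x)$ be bounded with all derivatives, or quadratic. Take $P=-\theta(x)m(t)$, with $m\ge0$ of integral one and supported in $(0,h)$. Factoring out $\exp(i\theta\int^tm)$ leaves an equation whose coefficients are bounded uniformly in $h$. So the flight tends to multiplication by $e^{i\theta}$ as $h\to0$.

Next let $\Lambda(t)\ge1$ be smooth and equal to $1$ near $t=0$ and $t=h$. For $P=-\frac12\Lambda(\Lambda^{-1})''x^2$, the lens transformation
\[
\psi=\Lambda^{1/2}\exp\{-i\Lambda'x^2/(2\Lambda)\}\,\Phi(\Lambda x,y,t)
\]
gives $i\Phi_t=-\frac12\Lambda^2\Phi_{xx}-\frac12\Phi_{yy}-\Lambda|\Phi|^2\Phi$. Fix $\int\Lambda^2dt=s>0$. Then $\int\Lambda\,dt\le\sqrt{hs}\to0$, and the flight tends to $e^{is\partial_x^2/2}$.

These limits hold uniformly on bounded subsets of $\mathcal S$, so they can be composed. The operator $(e^{is\partial_x^2/2}e^{-ix^2/(2s)})^6$ is a constant phase, because the associated symplectic matrix has trace one. Thus $e^{is\partial_x^2/2}$ is admissible for both signs of $s$.

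(ii) \emph{Transverse rotations.} Let $\mathfrak g$ be the set of operators $B$, self-adjoint on $L^2$ and bounded on $H^2$, such that $e^{itB}$ is admissible for all real $t$. By the Trotter formula, $\mathfrak g$ is a real vector space. It is closed under bounded strong limits, and under conjugation by unitaries that are admissible together with their inverses.

By (i), $\mathfrak g$ contains $\cos(\mu x)$, and therefore $\cos(\mu x-i\mu'\partial_x)$ for all real $\mu,\mu'$. In the general case it also contains the sines. Every self-adjoint finite-rank operator in $x$ with Schwartz range is a Weyl integral of these operators against a Schwartz density. If its range is even, only cosines occur. All such operators therefore belong to $\mathfrak g$.

(iii) \emph{Delays.} Take the gate $S=y+\mu g(x)h'(y)$ with $h\in C_c^\infty$. Its trajectories satisfy
\[
\frac{dx}{dy}=\frac{\mu g'h'}{1+\mu gh''},\qquad \frac{dt}{dy}=\frac1{1+\mu gh''}.
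\]
Inside the gate, $x=x_0+\mu g'h+O(\mu^2)$. Integrating across it gives a displacement $O(\mu^3)$ in $x$, since $\int hh'=\int h'h''=0$. The delay is
\[
\mu^2\Big(g^2\int h''^2+g'^2\int h'^2\Big)+O(\mu^3),
\]
and these estimates also hold for all $x$-derivatives. We repeat the gate about $\mu^{-2}$ times and let $\mu\to0$. Then we let $\int h'^2\to0$ with $\int h''^2=1$. Choosing $g^2=\tau+{\rm const}$ shows that $e^{i\tau(x)p}$ is admissible for every real $\tau\in C_c^\infty$.

Take normalized $f_0,f_1\in C_c^\infty$ with disjoint supports. Let $\tau=s$ on the first support and $\tau=0$ on the second. Conjugation by the delay shows that
\[
z(p)\,|f_0\rangle\langle f_1|+{\rm h.c.}\in\mathfrak g
\]
for $z=ce^{isp}$ with $c\in\mathbb C$. Sums and bounded pointwise limits give every bounded measurable $z$. By (ii), $f_0,f_1$ can be replaced by any orthonormal Schwartz pair. These operators span the traceless Hermitian matrices. Hence any measurable $SU(n)$-valued function of $p$ is admissible, acting on the first $n$ Hermite functions of $x$ and as the identity on their complement.

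(iv) \emph{Only the spectrum matters.} Suppose $\psi_j\in\mathcal R$ have spectra $\rho_j\to\rho$ in $L^1((1+p^4)dp)$. We claim that every $\psi\in H^2$ with spectrum $\rho$ belongs to $\overline{\mathcal R}$.

By dominated convergence, $\hat\psi$ is approximated in the $H^2$ norm by functions $\sqrt\rho\,\omega$, where $\omega(\cdot,p)$ is a unit vector in a fixed finite Hermite span. By (iii), we can rotate the projection of $\hat\psi_j(\cdot,p)$ on the first $n$ Hermite functions into the direction $\omega(\cdot,p)$. The remainder tends to zero in $H^2$ as $n\to\infty$, because $\psi_j\in\mathcal S$. So $\sqrt{\rho_j}\,\omega$ lies in $\overline{\mathcal R}$, and $j\to\infty$ proves the claim.

Call the spectra of elements of $\overline{\mathcal R}$ \emph{attainable}. They form a closed set in $L^1((1+p^4)dp)$. It remains to show that the spectrum $\rho_1$ of $\psi_1$ is attainable.

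(v) \emph{Changing the spectrum.} Free flights are admissible. So is the linear operator $e^{-it\nabla^2/2}$, since it preserves the spectrum. Alternating them with time step $t/n$ and letting $n\to\infty$ shows that $\psi\mapsto e^{it|\psi|^2}\psi$ is admissible for $t\ge0$.

Fix a real, even, normalized $f\in C_c^\infty$. For $\hat u\in C_c^\infty$, let $\rho_t[u]$ be the spectrum of $e^{it|fu|^2}f(x)u(y)$. If $\rho$ is attainable and $|\hat u|^2\le\rho$, then
\begin{equation}
\rho-|\hat u|^2+\rho_t[u]=\rho+tJ[u]+O(t^2) \label{step}
\end{equation}
is attainable. To see this, realize $\rho$ by
\[
f(x)u(y)+L^{-1/2}f_*(x/L)v(y),\qquad \hat v=\sqrt{\rho-|\hat u|^2},
\]
with normalized $f_*\in C_c^\infty(\mathbb R\setminus\{0\})$. For large $L$ the two terms have disjoint supports, and the nonlinear phase of the second tends to zero. In eq.~(\ref{step}), $J[u]$ is supported in ${\rm supp}\,\hat u$, and the remainder is $O(t^2)$ in $\mathcal S$.

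First apply eq.~(\ref{step}) to the spectrum of $\psi_0$, with a small bump $\hat u\ge0$ and $t=1$. If $\rho_1[u]$ vanished at some $p$, the power series in $z$ with coefficients $(i^n/n!)\widehat{|u|^{2n}u}(p)$ would vanish for all $z=f(x)^2\neq0$. Every coefficient would then be zero. This is impossible, since $\widehat{|u|^{2n}u}(p)$ is a convolution of nonnegative bumps and is positive for large $n$. We may thus start from an attainable $\rho\in\mathcal S$ that is positive everywhere and has zero first moment.

The nonlinear phase conserves norm and momentum, so $\int J=\int pJ=0$. On the other hand,
\[
\int p^2J\,dp=2\int f^4dx\int(|u|^2)'\,{\rm Im}(\bar uu')\,dy .
\]
This is nonzero for a band-limited approximation of a chirped Gaussian; fix such a $J$. Replacing $u$ by $\bar u(-y)$ reverses the sign of $J$. Replacing $u$ by $ce^{ip_0y}u(\mu y)$ gives a positive multiple of $J((p-p_0)/\mu)$. So every real multiple of $J((p-p_0)/\mu)$ equals $tJ[u]$ for some $t\ge0$ and some $u$ with $\sup|\hat u|$ as small as we wish.

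The target spectrum $\rho_1$ is a limit of positive functions $\rho+g''$ with $g\in C_c^\infty$. Indeed, we can cut off $(1-\mu)(\rho_1-\rho)$ at large $|p|$ and restore its two vanishing moments by a small bump. The convolution of $g$ with $2\mu^{-3}J(p/\mu)/\int p^2J$ tends uniformly to $g''$ as $\mu\to0$. Riemann sums therefore give finite sums $\sum_it_iJ[u_i]$ that approximate $g''$ uniformly, with all $\hat u_i$ supported in one fixed interval $I$.

Let $2c>0$ be a lower bound for $\rho$ and $\rho+g''$ on $I$, and arrange that $|\hat u_i|^2\le c$. Apply eq.~(\ref{step}) with times $t_i/n$, cycling $n$ times through the indices. For a good approximation and large $n$, all intermediate spectra stay within $c$ of the segment from $\rho$ to $\rho+g''$. Hence every step is allowed. The result is $\rho+\sum t_iJ[u_i]+O(1/n)$. By closedness, $\rho+g''$ and then $\rho_1$ are attainable. $\square$

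\medskip
Theorem 2 follows at once. For a smooth channel, $Q$ is smooth, decays exponentially and has zero momentum. We switch off $V_-$ in a short flight, apply Lemma 3 with a Schwartz approximation of $\Psi$, and switch on $V_+$ in a short flight. Lemma 2 with $K=k$ gives the junction, after the quadratic potentials are cut off beyond $|x|=K^{1/4}$.

Finally, we design the junction of Theorem 1(b). Define $k_+>0$ by $k_+^2/2+e_+=k^2/2+e_-$; this is possible because $k>k_c$. Put $\kappa=k_+/k$. We apply Lemma 1 to the outgoing channel with speed $k_+$. We also apply it to the incoming channel with speed $k$, through the symmetry $\phi(x,y,t)\mapsto\bar\phi(x,-y,-t)$. The constant $C_1$ can be fixed in terms of $V_\pm,N,k$, as we check below.

Given $\delta$, fix the parameters $\sigma,d$ of Lemma 1 for both tapers, then $\eta\ll d$, and then $W_\pm^\flat$. Choose real even $\Psi_\pm\in\mathcal S$ of norm $N$ with $H_{W_\pm^\flat}(\Psi_\pm)\lesssim\eta$. Starting from $\Psi_-$, we use the following even program:
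\begin{enumerate}
\item switch off $W_-^\flat$ in a short flight;
\item steer the state close to $\kappa^{1/2}\Psi_+(x,\kappa y)$ by Lemma 3;
\item apply the speed gate, and switch on $W^\flat_+$ in a short flight.
\end{enumerate}
The output $\Psi'\in\mathcal S$ satisfies $H_{W^\flat_+}(\Psi')\lesssim\eta$.

We realize this program with $K=k/\varepsilon$, and rescale it by $\phi\mapsto\varepsilon\phi(\varepsilon\mathbf r,\varepsilon^2t)$ so that the incoming speed is $k$. At each end we attach a straight section of length $(A-1)Y_0$ and then the taper. We add the constant $e_--\eta$ to the whole potential. The speed gate raises the level by $(k^2-k_+^2)/2=e_+-e_-$, so the two leads are exactly $V_-$ and $V_+$. After rescaling, the gate potentials are $O(k^2+k_+^2)$ and the truncated flight potentials are $O(\varepsilon^{3/2})$. Thus, for small $\varepsilon$, $\sup|U|$ is bounded independently of $\delta$.

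Take the solution that equals the rescaled $e^{iKy}\Psi_-$ at the beginning of the program, and follow it forward and backward in time. It remains to verify eq.~(\ref{hyp}). We do this on the outgoing side; the incoming side is the same, with $\Psi_-$ in place of $\Psi'$.

In the units of the program, the straight section is a flight in $W_+^\flat$ of duration at most $A/(\gamma k_+)$. At time $t_0$ the packet is still at a distance of order $K^{1/2}$ from the cone, so Lemma 2 applies. Let $\Phi$ be the output of this flight. Its energy $E=H_{W_+^\flat}(\Phi)\lesssim\eta$ is that of $\Psi'$. Equation (\ref{ban}) with $\theta=r^2/2$ gives
\[
\gamma\|r\Phi\|\le\gamma\|r\Psi'\|+(A/k_+)\sqrt{2E}.
\]
We choose $\gamma$ only now, after the program, so that the right-hand side is $\lesssim\sqrt\eta$.

In these units, $a/t_0$ near the packet is the carrier phase plus $-\gamma k_+r^2(1+o(1))/2$ plus a constant. The weights in eq.~(\ref{hyp}), divided by $\varepsilon^2$, are $O(K^2)$. Hence the error $w$ of Lemma 2 and the Schwartz tails do not contribute as $\varepsilon\to0$. The two left-hand sides of eq.~(\ref{hyp}), divided by $\varepsilon^2$, tend to
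\[
H_{W^\flat_+}(e^{i\gamma k_+r^2/2}\Phi)\le2E+\gamma^2k_+^2\|r\Phi\|^2\lesssim\eta
\qquad\text{and}\qquad\gamma^2\|r\Phi\|^2\lesssim\eta ,
\]
where we used eq.~(\ref{ban}) once more. Both are below $d$. Taking $\varepsilon$ small last, Lemma 1 shows that the solution is within $\delta$ of a moving soliton in each lead. This proves Theorem 1(b).

In summary, the threshold for lossless splitting, optimized over all static junctions, is exactly $k_c^2/2=\max(e_+-e_-,0)$. The variational formula of ref.~\cite{SK} replaces $e_\pm$ by their values on trial functions. Since $V(x)\mapsto\mu^2V(\mu x)$ multiplies $e$ by $\mu^2$, scaling the outgoing channels with $\mu^2=e_-/e_+$ removes the threshold exactly.

Three limitations remain. Theorem 1(b) provides an incoming state within $\delta$ of the soliton; we prove that the exact soliton is split only in the fast regime of Theorem 2. Both theorems describe a finite time interval, ending with the wave far inside the outgoing lead. Lastly, the junctions become long and intricate as $\delta\to0$, and we have not estimated their size.

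\end{document}
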